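# Sharp stability and convergence rates for the parabolic Hénon–Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devine and Karageorgis proved that, on or above the Joseph–Lundgren curve, the positive radial steady states of the parabolic Hénon–Lane–Emden system are stable in one particular weighted norm. Along the natural scale of power weights, and on both sides of the curve, we determine exactly when stability holds. On or above the curve we prove attraction of large nonradial perturbations, with optimal rates. Below it, every radial steady state is a threshold between decay and finite-time blow-up. We also find a Lyapunov function for the radial elliptic system. It shows that radial steady states are asymptotic to the singular solution throughout the supercritical range.

## 1. Introduction

### Setting

We study nonnegative solutions $W=(W_1,W_2)$ of
$$\partial_tW_1-\Delta W_1=|x|^kW_2^p,\qquad \partial_tW_2-\Delta W_2=|x|^lW_1^q,\qquad x\in\mathbb R^n. \tag{P}$$
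Throughout, $n\ge3$, $p,q>0$, $pq>1$ and $k,l>-2$. For statements about the parabolic flow we assume, as in [DK],
$$p,q\ge1,\qquad k,l\ge0. \tag{H}$$
Products, quotients and inequalities of pairs are componentwise. A scalar function $h$ is identified with the pair $(h,h)$. We write $r=|x|$ and $\langle x\rangle=(1+r^2)^{1/2}$. Put
$$N=n-2,\qquad Q(\gamma)=\gamma(N-\gamma),$$
$$\alpha=\frac{k+2+(l+2)p}{pq-1},\qquad \beta=\frac{l+2+(k+2)q}{pq-1},\qquad \delta=N-\alpha-\beta .$$

A *steady state* means a positive radial stationary solution $S=(u,v)$ of class $C(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$. Steady states exist exactly when $\delta\ge0$ (Mitidieri, Serrin–Zou, Bidaut-Véron–Giacomini; see [BG]). We assume $\delta\geq0$ and fix a steady state $S$. Its rescalings and the singular solution are
$$S_\xi(x)=(\xi^\alpha u(\xi x),\xi^\beta v(\xi x)),\qquad S_*=(u_*,v_*)=(C_\alpha r^{-\alpha},C_\beta r^{-\beta}),$$
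where $C_\beta^p=Q(\alpha)C_\alpha$ and $C_\alpha^q=Q(\beta)C_\beta$. Set
$$\Theta=(\Phi,\Psi)=\partial_\xi S_\xi|_{\xi=1}=(\alpha u+ru',\ \beta v+rv').$$

The quartic $\Pi(\gamma)=Q(\alpha+\gamma)Q(\beta+\gamma)-pqQ(\alpha)Q(\beta)$ is symmetric about $\delta/2$, and $\Pi(0)<0$. The Joseph–Lundgren condition is $\Pi(\delta/2)\ge0$, that is,
$$\Big[\frac{N^2-(\alpha-\beta)^2}{4}\Big]^2\ge pq\,Q(\alpha)Q(\beta). \tag{JL}$$
Under (JL) we have $\delta>0$, and the roots of $\Pi$ satisfy
$$\gamma_0<0<\gamma_1\le\gamma_2<\delta<\gamma_3,\qquad\gamma_1+\gamma_2=\delta .$$
Moreover $\gamma_1=\gamma_2$ exactly when (JL) is an equality. Let $\Lambda(r)=\log(e+r^2)$ in that case, and $\Lambda\equiv1$ otherwise. Define
$$d=2+\gamma_2-\gamma_1,\qquad \varrho=\Lambda\cdot\big(\langle x\rangle^{-\alpha-\gamma_1},\langle x\rangle^{-\beta-\gamma_1}\big),\qquad \|W\|_*=\|W/\varrho\|_\infty .$$

For $\sigma\in\mathbb R$, let $\mathcal X_\sigma$ be the space of continuous pairs with finite norm
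$$\|W\|_\sigma=\sup\langle x\rangle^{\alpha+\sigma}|W_1|+\sup\langle x\rangle^{\beta+\sigma}|W_2|.$$
Under (H), the nonlinearity is Lipschitz on bounded sets of nonnegative pairs in $\mathcal X_0$, because $\beta p=\alpha+k+2$ and $\alpha q=\beta+l+2$. The heat semigroup is bounded on each $\mathcal X_\sigma$, locally uniformly in time. Picard iteration therefore gives a unique maximal solution for every nonnegative datum $W^0\in\mathcal X_0$. It is classical for $t>0$, and it is global unless $\|W(t)\|_0$ blows up in finite time. The flow preserves order. All solutions of (P) below are understood in this sense.

We call $S$ *stable in* $\|\cdot\|_\sigma$ if, for every $\varepsilon>0$, all such data with $\|W^0-S\|_\sigma$ small enough give global solutions with $\sup_t\|W(t)-S\|_\sigma<\varepsilon$.

### Previous results

For the scalar equation $u_t-\Delta u=u^p$, Gui, Ni and Wang [GNW1, GNW2] proved instability below the Joseph–Lundgren exponent. At and above it they proved stability and weak asymptotic stability in weighted norms. Poláčik and Yanagida [PY] proved global attractivity. Convergence rates were found by Fila, Winkler and Yanagida [FWY], Hoshino and Yanagida [HY], and Stinner [St].

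For the system with $k=l=0$ and $p,q\ge1$, Chen, Dupaigne and Ghergu [CDG] showed that (JL) characterizes linear stability of $S$ and implies $S<S_*$. They note that exponents below $1$ are not covered. The best nonlinear result I know is that of Devine and Karageorgis [DK]:

> Under (H) and (JL), the quotients $u/u_*$ and $v/v_*$ increase to $1$, and $S$ is stable in $\|\cdot\|_*$.

Below the curve, convergence of $S/S_*$ is known in the scalar case and in the biharmonic case [GG]. Dupaigne, Ghergu and Hajlaoui [DGH] point out that, apart from $p=q$ and $q=1$, no monotonicity formula is available to show that blow-down limits are homogeneous.

### New results

**Theorem A (classification of stability).** *Assume* (H).

1. *For $\sigma\in\mathbb R$, the steady state $S$ is stable in $\|\cdot\|_\sigma$ if and only if* (JL) *holds and $\gamma_1\le\sigma<\gamma_2+2$.*
2. *Suppose* (JL) *fails, and let $W^0\in\mathcal X_0$, $W^0\ne S$. If $0\le W^0\le S$, then $W(t)\to0$ uniformly. If $W^0\ge S$, then $W$ blows up in finite time.*

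Call $h$ a *profile* if it is a continuous, nonnegative, nonincreasing function of $r\ge0$. Define its average by
$$\bar h(R)=\frac{\int_0^Rh\,\nu\,dr}{\int_0^R\nu\,dr},\qquad \nu(r)=r^{n-1}(1+r)^{d-n}\Lambda(r)^2 .$$

**Theorem B (attraction with optimal rates).** *Assume* (H) *and* (JL). *Let $W,\tilde W$ have continuous, not necessarily radial, data between $0$ and $S_\eta$, where $\eta>0$ is arbitrary. Both solutions are global, and the following hold for all $t>0$.*

1. *If $\gamma_1\le\sigma\le\sigma'<\gamma_2+2$, then*
$$\|W(t)-\tilde W(t)\|_\sigma\le C(1+t)^{-(\sigma'-\sigma)/2}\|W^0-\tilde W^0\|_{\sigma'} .$$
2. *If $|W^0-\tilde W^0|\le h\varrho$ for a profile $h$, then $\|W(t)-\tilde W(t)\|_*\le C\,\bar h(\sqrt t)$.*
3. *If $W^0-\tilde W^0\ge h\varrho$ for a profile $h$, and $\tilde W^0\ge S_\zeta$ for some $\zeta>0$, then*
$$\|W(t)-\tilde W(t)\|_*\ge c\,\bar h(\sqrt t),\qquad (W-\tilde W)(0,t)\ge c\,h(2\sqrt t).$$

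*The constants $c,C>0$ may depend on $S,\eta,\zeta,\sigma,\sigma'$, but not on $t$, $h$ or the data.*

Taking $h$ constant in part 2 gives a Lipschitz version of the stability theorem of [DK]. Decaying profiles give the following.

**Corollary.** *Assume* (H) *and* (JL). *Let $W^0$ be continuous, with $0\le W^0<S_*$ and $W^0-S=o(\varrho)$ as $|x|\to\infty$. Then $\|W(t)-S\|_*\to0$. If also $W^0-S\in\mathcal X_\sigma$, then for $t\ge2$,*
$$\|W(t)-S\|_*\le C\begin{cases}t^{-(\sigma-\gamma_1)/2}\Lambda(t)^{-1},&\gamma_1<\sigma<\gamma_2+2,\\ t^{-d/2}\Lambda(t)^{-1}\log t,&\sigma=\gamma_2+2,\\ t^{-d/2}\Lambda(t)^{-2},&\sigma>\gamma_2+2.\end{cases}$$
*Each of these rates is attained.*

The last theorem does not require (H).

**Theorem C (steady states).** *Let $\delta>0$.*

1. *$u/u_*\to1$ and $v/v_*\to1$ as $r\to\infty$.*
2. *If* (JL) *holds, both quotients are strictly increasing, and $\Theta\asymp\varrho$ on $\mathbb R^n$.*
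3. *If* (JL) *fails, both $u-u_*$ and $v-v_*$ change sign infinitely often.*

Part 1 removes (JL) and (H) from the convergence theorem of [DK]. Parts 2 and 3 show that (JL) is exactly the condition for monotone convergence, even when one exponent is below $1$.

The proofs rest on three devices. The first is a Lyapunov function for the radial system. The second is a logarithmic substitute for convexity in the Wronskian argument of [CDG]. The third is Nash's method [Na], which applies to the non-self-adjoint linearized flow because that flow has an explicit invariant measure after division by $\Theta$.

## 2. A Lyapunov function

In the variable $\rho=r^{-N}$, the radial Laplacian is $N^2r^{-2N-2}\partial_\rho^2$. A positive radial superharmonic function $f$ on $\mathbb R^n\setminus\{0\}$ is thus positive and concave in $\rho\in(0,\infty)$. Hence
$$0\le-rf'\le Nf. \tag{2.1}$$
Since $u$ is bounded near $0$,
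$$-r^{n-1}u'=\int_0^r\tau^{n-1+k}v^p\,d\tau\ge\frac{r^{n+k}v(r)^p}{n+k}, \tag{2.2}$$
and similarly for $v$. Put $s=\log r$, $\alpha'=N-\alpha=\beta+\delta$, $\beta'=N-\beta=\alpha+\delta$, and
$$U=r^\alpha u,\qquad X=-r^{\alpha+1}u',\qquad V=r^\beta v,\qquad Y=-r^{\beta+1}v' .$$
With a dot denoting $d/ds$, the vector $\mathbf Z=(U,X,V,Y)$ solves
$$\dot U=\alpha U-X,\quad \dot X=V^p-\alpha'X,\quad \dot V=\beta V-Y,\quad \dot Y=U^q-\beta'Y. \tag{2.3}$$
The only nonnegative equilibria are $0$ and $\mathbf Z_*=(C_\alpha,\alpha C_\alpha,C_\beta,\beta C_\beta)$.

By (2.1) and (2.2), $V^p/(n+k)\le X\le NU$ and $U^q/(n+l)\le Y\le NV$. Since $pq>1$, the orbit $\mathbf Z$ is bounded. In particular $S\in\mathcal X_0$. Also $\mathbf Z(s)\to0$ as $s\to-\infty$.

**Proof of Theorem C(1).** Define
$$L=XY+\frac{V^{p+1}}{p+1}+\frac{U^{q+1}}{q+1}-\alpha'XV-\beta'YU+\delta\int_0^X(\alpha'\tau)^{1/p}d\tau+\delta\int_0^Y(\beta'\tau)^{1/q}d\tau .$$
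Then $\partial_VL=\dot X$ and $\partial_XL=-\dot V-\delta\big(V-(\alpha'X)^{1/p}\big)$, with symmetric formulas for $U$ and $Y$. Therefore
$$\dot L=-\delta\big(V-(\alpha'X)^{1/p}\big)\big(V^p-\alpha'X\big)-\delta\big(U-(\beta'Y)^{1/q}\big)\big(U^q-\beta'Y\big)\le0,$$
with equality only when $\dot X=\dot Y=0$.

Along our orbit $L(-\infty)=0$ and $X$ is not constant. So $L$ decreases to a finite limit $L_\infty<0$.

Let $s_j\to\infty$. By Arzelà–Ascoli, a subsequence of $\mathbf Z(\cdot+s_j)$ converges locally uniformly to a nonnegative solution of (2.3) on which $L\equiv L_\infty$. On this solution $X$ and $Y$ are constant, and hence so are $V$ and $U$. It is therefore an equilibrium, and it is not $0$ because $L_\infty<0$. Thus $\mathbf Z(s)\to\mathbf Z_*$. ∎

## 3. Monotonicity and oscillation

All functions in this section are radial. We consider systems
$$-\Delta w=Az,\qquad-\Delta z=Bw\qquad(r>0) \tag{3.1}$$
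with continuous $A,B>0$. Subsolutions satisfy both relations with $\le$, and supersolutions with $\ge$. Three instances occur.

* The *linearization at $S$* has $A=pr^kv^{p-1}$ and $B=qr^lu^{q-1}$. It is solved by $\Theta$.
* The *linearization at $S_*$* has $A_*=ar^{\beta-\alpha-2}$ and $B_*=br^{\alpha-\beta-2}$, where $a=pC_\beta^{p-1}$, $b=qC_\alpha^{q-1}$ and $ab=pqQ(\alpha)Q(\beta)$.
* The pair $S_*-S$ solves (3.1) with the corresponding difference quotients as coefficients.

We say that $(w,z)$ has a *hump* on a pair of bounded open intervals $I,J\subset(0,\infty)$ if:

* the left endpoints of $I,J$ are both zero or both positive;
* $w>0$ on $I$, $z>0$ on $J$, $w\le0$ on $J\setminus I$, and $z\le0$ on $I\setminus J$;
* $w$ vanishes at the nonzero endpoints of $I$, $z$ vanishes at those of $J$, and at least one of these zeros is simple.

**Lemma 1.** *Each of the pairs $\Theta$ and $S_*-S$ either is positive on $(0,\infty)$ or has a hump with left endpoints $0$.*

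*Proof.* Call the pair $(w,z)$. It is positive near $0$ and tends to $0$ at infinity. Also $r^{n-1}(w',z')\to0$ as $r\to0$. This follows from (2.2), the inequalities $\alpha,\beta<N$, and the formula $\Phi'=(\alpha-N)u'-r^{k+1}v^p$ with its analogue for $\Psi$.

Let $r_w,r_z\in(0,\infty]$ be the first zeros. Suppose, without loss of generality, that $r_w\le r_z$ and $r_w<\infty$. Integrating (3.1) gives $w'(r)<0$ for all $0<r\le r_z$. Since $w\to0$ at infinity, $r_z$ is finite. Take $I=(0,r_w)$ and $J=(0,r_z)$. ∎

For two pairs $(w,z)$ and $(\phi,\psi)$, set
$$\Omega_1=r^{n-1}(w\psi'-\psi w'),\qquad\Omega_2=r^{n-1}(z\phi'-\phi z').$$

**Lemma 2.** *Let $(w,z)$ be a subsolution of* (3.1) *with a hump on $I,J$, and let $(\phi,\psi)$ be a supersolution on $K=\overline{I\cup J}\setminus\{0\}$. If the left endpoints are $0$, assume $\Omega_1,\Omega_2\to0$ as $r\to0$. Then $(\phi,\psi)$ cannot be positive throughout $K$.*

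*Proof.* Suppose it is, and put $G=r^{n-1}(Az\psi-Bw\phi)$. Then $\Omega_1'\le G$ on $I$ and $\Omega_2'\le-G$ on $J$. So the increment of $\Omega_1$ over $I$ plus that of $\Omega_2$ over $J$ is at most
$$\int_{I\setminus J}G\,dr-\int_{J\setminus I}G\,dr\le0 .$$
On the other hand, each $\Omega_i$ is nonnegative at the right endpoint of its interval and nonpositive at the left endpoint. One of these inequalities is strict, at the simple zero. The sum of the increments is therefore positive, a contradiction. ∎

The next lemma replaces convexity of the nonlinearities.

**Lemma 3.** *The pair $S_*\log(S_*/S)$ is a subsolution of the linearization at $S_*$, strict near $r=0$. The pair $S\log(S_*/S)$ is a supersolution of the linearization at $S$.*

*Proof.* Let $(u_1,v_1)$ and $(u_2,v_2)$ be positive stationary solutions for $r>0$. Put $f=\log(u_1/u_2)$ and $g=\log(v_1/v_2)$. Direct differentiation gives
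$$\Delta(u_1f)=(1+f)\Delta u_1-e^f\Delta u_2+u_1|\nabla f|^2 .$$
Using $e^x\ge1+x$, we get
$$-\Delta(u_1f)=r^kv_1^p\big(1+f-e^{f-pg}\big)-u_1|\nabla f|^2\le pr^kv_1^{p-1}(v_1g)-u_1|\nabla f|^2 .$$
The second equation is symmetric. Apply this to $(S_*,S)$ and to $(S,S_*)$. ∎

**Proof of Theorem C(2).** For $i=1,2$, the positive pair
$$H_i=\big(a\,r^{-\alpha-\gamma_i},\ Q(\alpha+\gamma_i)\,r^{-\beta-\gamma_i}\big)$$
solves the linearization at $S_*$.

*Step 1: $S<S_*$.* Otherwise $S_*-S$ has a hump by Lemma 1. So does $(w,z)=S_*\log(S_*/S)$, whose components are positive multiples of those of $S_*-S$. With $(\phi,\psi)=H_2$ we have
$$\Omega_1,\Omega_2=O(r^{\delta-\gamma_2}|\log r|)\to0\qquad(r\to0). \tag{3.2}$$
This contradicts Lemmas 2 and 3.

*Step 2: $\Theta>0$.* Otherwise $\Theta$ has a hump. Compare it with the positive supersolution $S\log(S_*/S)$. The Wronskians are $O(r^N|\log r|)$ at the origin, so Lemma 2 gives a contradiction. Since $\dot U=r^\alpha\Phi$ and $\dot V=r^\beta\Psi$, monotonicity follows.

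*Step 3: asymptotics.* Let $M$ be the Jacobian of (2.3) at $\mathbf Z_*$. Then $\det(M+\gamma)=\Pi(\gamma)$, so $\mathbf Z_*$ is hyperbolic. Each eigenspace is one-dimensional, because the first coordinate of an eigenvector determines the others.

By part 1 and the stable manifold theorem, $\mathbf z=\mathbf Z_*-\mathbf Z$ is $O(e^{-3\gamma_1s/4})$. Hence $\dot{\mathbf z}=M\mathbf z+O(e^{-3\gamma_1s/2})$. Variation of constants gives
$$\mathbf z=e^{sM}\mathbf c+o(e^{-\gamma_1s}),\qquad\dot{\mathbf z}=Me^{sM}\mathbf c+o(e^{-\gamma_1s}), \tag{3.3}$$
with $\mathbf c$ in the generalized eigenspace of $-\gamma_1$. Let $\mathbf e$ be the eigenvector corresponding to $H_1$. Define $D$ by $\mathbf c=D\mathbf e$ if $\gamma_1<\gamma_2$, and by $(M+\gamma_1)\mathbf c=D\mathbf e$ if $\gamma_1=\gamma_2$. Then, as $r\to\infty$,
$$\Theta=(\gamma_1D+o(1))\,(\log r)^jH_1,$$
with $j=0$ in the first case and $j=1$ in the second. Since $\Theta$ is positive and continuous on $[0,\infty)$, it remains to show that $D\ne0$.

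Take $(w,z)$ and $(\phi,\psi)=H_2$ as in Step 1, and let $\Omega=\Omega_1+\Omega_2$. By Lemma 3,
$$\Omega'=r^{n-1}\big[\psi(-\Delta w-A_*z)+\phi(-\Delta z-B_*w)\big]\le0,$$
strictly near $0$. By (3.2), $\Omega(\infty)<0$.

Suppose $D=0$. We have $r^\alpha w=C_\alpha-U+O(|\mathbf z|^2)$, and this relation may be differentiated once in $s$. The same holds for $r^\beta z$. So (3.3) gives
$$(w,z)=D'H_2+o(H_1),\qquad r(w',z')=D'rH_2'+o(H_1)$$
for a constant $D'$, which is zero if $\gamma_1<\gamma_2$. The term $D'H_2$ contributes nothing to $\Omega$. The remainder contributes $o(r^{\delta-\gamma_1-\gamma_2})=o(1)$. Thus $\Omega(\infty)=0$, a contradiction. ∎

**Lemma 4.** *Let $\delta\geq0$ and suppose* (JL) *fails. If $A/A_*\to1$ and $B/B_*\to1$ as $r\to\infty$, then* (3.1) *has no solution that is positive for all large $r$.*

*Proof.* Let $\gamma=\delta/2+i\omega$ with $\omega>0$ small, and write $Q(\alpha+\gamma)=\kappa\sqrt{ab}\,e^{i\vartheta}$. Since (JL) fails, $0<\kappa<1$, and we may take $|\vartheta|<\pi/2$. Also $Q(\beta+\gamma)=\overline{Q(\alpha+\gamma)}$. Hence
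$$w=\sqrt a\,r^{-\alpha-\delta/2}\cos(\omega s),\qquad z=\sqrt b\,r^{-\beta-\delta/2}\cos(\omega s-\vartheta)$$
solve (3.1) with coefficients $\kappa A_*,\kappa B_*$. For each integer $j$ this pair has a hump on
$$I=\{|\omega s-2\pi j|<\pi/2\},\qquad J=\{|\omega s-\vartheta-2\pi j|<\pi/2\}.$$
An eventually positive solution with coefficients $A,B$ is, for large $r$, a supersolution with coefficients $\kappa A_*,\kappa B_*$. For large $j$ this contradicts Lemma 2. ∎

**Proof of Theorem C(3).** Suppose one component of $(w,z)=S_*-S$ does not change sign for large $r$. The other is then convex or concave in $\rho$ near $\rho=0$, and vanishes at $\rho=0$. So it does not change sign for large $r$ either. After multiplying the pair by $\pm1$, there are two cases.

If $w,z\ge0$ for small $\rho$, both are concave there. Neither vanishes on an interval, by uniqueness for (3.1), so both are positive. This contradicts Lemma 4, which applies by part 1.

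If $w\ge0\ge z$ for small $\rho$, then $w$ and $-z$ are convex and nondecreasing there. The vector $(w,w_\rho,-z,-z_\rho)$ solves a linear system with nonnegative coefficients, so it stays nonnegative for all $\rho>0$. But $wz>0$ near $r=0$, a contradiction. ∎

**Lemma 5.** *Let $\delta\ge0$ and suppose* (JL) *fails. For each steady state $S$ there is $R_0$ such that the linearization at $S$ has no positive radial supersolution in $C^2(\overline{B_{R_0}})$.*

*Proof.* Suppose $\Theta>0$. Then $U,V$ increase to finite positive limits. Any limit of translates $\mathbf Z(\cdot+s_j)$, $s_j\to\infty$, has $U,V$ constant and so equals $\mathbf Z_*$. Hence $S/S_*\to1$, and $\Theta$ contradicts Lemma 4. By Lemma 1, $\Theta$ therefore has a hump, and Lemma 2 applies. ∎

## 4. The linearized flow

In this section and the next, assume (H) and (JL). Let $A,B$ be the coefficients of the linearization at $S$. They are locally Hölder continuous, with $A\le C\langle x\rangle^{\beta-\alpha-2}$ and $B\le C\langle x\rangle^{\alpha-\beta-2}$. So the system
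$$\phi_t=\Delta\phi+A\psi,\qquad\psi_t=\Delta\psi+B\phi$$
is globally well posed in every $\mathcal X_\sigma$. For compactly supported data the solution decays faster than any power of $|x|$. By interior estimates, so do its first two spatial derivatives and its time derivative for $t>0$. This justifies the integrations by parts below.

The pair $\Theta$ is a positive stationary solution, and it is $C^2$ on $\mathbb R^n$ by elliptic regularity. Writing $(\phi,\psi)=\Theta F$ with $F=(f,g)$ gives $F_t=\mathcal GF$, where
$$\mathcal GF=\Big(\Delta f+2\frac{\nabla\Phi}{\Phi}\cdot\nabla f+\frac{A\Psi}{\Phi}(g-f),\ \ \Delta g+2\frac{\nabla\Psi}{\Psi}\cdot\nabla g+\frac{B\Phi}{\Psi}(f-g)\Big).$$
Denote the solution operator by $P_t$. It preserves radial symmetry, and $P_t1=1$. By (2.1),
$$-N/r\le\Phi'/\Phi\le0,\qquad -N/r\le\Psi'/\Psi\le0. \tag{4.1}$$

**Lemma 6 (maximum principle).** *Let $Z$ be continuous and polynomially bounded on $\mathbb R^n\times[0,T]$, and $C^{2,1}$ for $t>0$. Suppose $Z(\cdot,0)\le0$, and $(Z_t-\mathcal GZ)_i\le0$ wherever $Z_i>0$. Then $Z\le0$.*

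*Proof.* Choose $j>0$ larger than the growth order of $Z$. By (4.1), $\Gamma=e^{Kt}\langle x\rangle^j$ satisfies $\Gamma_t-\mathcal G\Gamma>0$ for large $K$. If $Z_i-\varepsilon\Gamma$ is positive somewhere, it attains a positive maximum over $(i,x,t)$. At that point the $i$-th component of $(\partial_t-\mathcal G)(Z-\varepsilon\Gamma)$ is nonnegative, contrary to the hypotheses. Let $\varepsilon\to0$. ∎

In particular $P_t$ preserves order. Define
$$d\mu=\Phi\Psi\,dx,\qquad m(R)=\mu(B_R),\qquad[F,G]=\int(F_1G_2+F_2G_1)\,d\mu .$$
If $\Theta F=(\phi,\psi)$ and $\Theta G=(\tilde\phi,\tilde\psi)$, then
$$[\mathcal GF,G]=\int(\Delta\phi+A\psi)\tilde\psi+(\Delta\psi+B\phi)\tilde\phi\;dx=[F,\mathcal GG]. \tag{4.2}$$
Thus $P_t$ is symmetric for this indefinite form, and it conserves the mass $[F,1]$.

By Theorem C(2), $r^{n-1}\Phi\Psi\asymp\nu$. The function $\nu=(r/(1+r))^{n-1}(1+r)^{d-1}\Lambda^2$ is increasing, while $\Phi\Psi$ is nonincreasing. Consequently
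$$m(R)\asymp R\nu(R),\qquad\kappa^nm(R)\le m(\kappa R)\le C\kappa\,m(R)\quad(0<\kappa\le1). \tag{4.3}$$
For a profile $h$, put $I_h(R)=\int_{B_R}h\,d\mu$. Then $\bar h(R)\asymp I_h(R)/m(R)$.

**Lemma 7.** *For radial $F\ge0$ in $C_c(\mathbb R^n)^2$, we have $\|P_tF\|_\infty\le C[F,1]/m(\sqrt t)$.*

*Proof.* We first prove a Nash inequality for rapidly decaying radial $f$. Norms here are taken with respect to $\nu\,dr$ on $(0,\infty)$. Let $f_R(r)=R^{-1}\int_{r+R}^{r+2R}f(\tau)\,d\tau$. Since $\nu$ is increasing, the shifts $f\mapsto f(\cdot+\tau)$, $\tau\ge0$, are contractions on $L^2$. Hence
$$\|f-f_R\|_{L^2}\le2R\|f'\|_{L^2},\qquad |f_R|\le\frac{\|f\|_{L^1}}{R\nu(R)} .$$
Integrating $f^2=f(f-f_R)+ff_R$ and using Young's inequality gives
$$\|f\|_{L^2}^2\le4R^2\|f'\|_{L^2}^2+\frac{2\|f\|_{L^1}^2}{R\nu(R)}\qquad(R>0). \tag{4.4}$$

Normalize $[F,1]=1$, write $P_tF=(f,g)$, and set
$$E=\int(f^2+g^2)\,d\mu,\qquad\mathcal D=\int(|\nabla f|^2+|\nabla g|^2)\,d\mu .$$
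The first component of $(\partial_t-\mathcal G)(f^2,g^2)$ is $-2|\nabla f|^2-(A\Psi/\Phi)(f-g)^2$, and the second is symmetric. Pairing with $1$ and using (4.2) gives $E'\le-2\mathcal D$.

By (4.3), (4.4) and conservation of mass, $E\le C_0R^2\mathcal D+C_0/m(R)$ for all $R>0$, with some $C_0\ge1$. Choose $R^2=\varepsilon t$, where $\varepsilon=2/(nC_0)$. Then
$$(t^nE)'\le nC_0\,t^{n-1}/m(\sqrt{\varepsilon t}).$$
For $\tau\le t$, (4.3) gives $m(\sqrt{\varepsilon\tau})\ge(\varepsilon\tau/t)^{n/2}m(\sqrt t)$. Integrating over $(0,t)$ yields $E(t)\le C/m(\sqrt t)$.

Finally, for radial $G\ge0$ in $C_c(\mathbb R^n)^2$, symmetry and Cauchy–Schwarz give
$$[P_tF,G]=[P_{t/2}F,P_{t/2}G]\le C\,[F,1]\,[G,1]/m(\sqrt t).$$
Since $P_tF$ is radial and continuous, the lemma follows. ∎

**Lemma 8.** *For every profile $h$ and $t=R^2>0$,*
$$\|P_th\|_\infty\asymp\bar h(R),\qquad P_th(0)\ge c\,h(2R),$$
*and*
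$$\int_{B_{2R}}\big((P_th)_1+(P_th)_2\big)\,d\mu\ge c\,I_h(R). \tag{4.5}$$
*The constants are independent of $h$ and $R$.*

*Proof.* We have $h\le(h-h(R))_++h(R)$ and $h(R)\le\bar h(R)$. Lemma 7 therefore gives $P_th\le C\bar h(R)$.

For the lower bounds, let $y=4-|x|^2/R^2$ and $\chi=(y_+)^3\in C_c^2$. Where $y>0$,
$$R^2\Delta\chi=y\big(96-(24+6n)y\big)\ge-Cy^3 .$$
The drift terms in $\mathcal G\chi$ are nonnegative by (4.1), so $\mathcal G\chi\ge-CR^{-2}\chi$. By (4.2),
$$\frac{d}{d\tau}[P_\tau h,\chi]\ge-CR^{-2}[P_\tau h,\chi].$$
Integrating up to $\tau=R^2$ gives (4.5). Together with (4.3), this gives $\|P_th\|_\infty\ge c\bar h(R)$.

Lemma 6 also gives $P_\tau\chi\ge e^{-C\tau/R^2}\chi$. Since $h\ge h(2R)\chi/64$, the bound at the origin follows. ∎

For $\theta\ge0$, let $h_\theta=\langle x\rangle^{-\theta}/\Lambda$. Then
$$\|W\|_{\gamma_1+\theta}\asymp\|W/(h_\theta\Theta)\|_\infty .$$
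For $R\ge2$ we have $m(R)\asymp R^d\Lambda(R)^2$ and
$$I_{h_\theta}(R)\asymp\begin{cases}R^{d-\theta}\Lambda(R),&\theta<d,\\ \Lambda(R)\log R,&\theta=d,\\ 1,&\theta>d.\end{cases} \tag{4.6}$$

**Lemma 9.** *If $0\le\theta<d$, then $P_th_\theta(x)\le C\min\{h_\theta(x),h_\theta(\sqrt t)\}$. If $\theta\ge d$, then $\sup_{t>0}\|P_th_\theta/h_\theta\|_\infty=\infty$.*

*Proof.* Write $h=h_\theta$, and first let $\theta<d$. Lemma 8 and (4.6) give $P_th\le Ch(\sqrt t)$.

By (4.1), there is $K>0$ such that $|\mathcal Gf|\le K\langle x\rangle^{-2}f$ for both $f=h$ and $f=\langle x\rangle^{-2}h$. Hence
$$H=h\,\big(1+2Kt\langle x\rangle^{-2}\big)$$
satisfies $H_t\ge\mathcal GH$ in the region $2Kt\le\langle x\rangle^2$. Outside this region, $P_th\le Ch(\sqrt t)\le C_1h(x)$ for some $C_1\ge1$. Lemma 6 applied to $P_th-C_1H$ gives $P_th\le C_1H$. Since $H\le 2h$ in the region, $P_th\le2C_1h$ everywhere.

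Now let $\theta\ge d$, and suppose $P_th\le Ch$ for all $t$. In (4.5), use this bound on $B_{2R}\setminus B_{\kappa R}$, and use $P_th\le CI_h(R)/m(R)$ on $B_{\kappa R}$. By (4.3),
$$c\,I_h(R)\le C\kappa\,I_h(R)+C\big(I_h(2R)-I_h(\kappa R)\big).$$
Fix $\kappa\in(0,1)$ with $C\kappa<c/2$. The last term is $O(R^{d-\theta}\Lambda(R))$, which is $o(I_h(R))$ by (4.6). Letting $R\to\infty$ gives a contradiction. ∎

## 5. The nonlinear flow on or above the curve

Section 4 applies to every $S_\xi$. Write $\Theta_\xi$ and $P_t^\xi$ for the corresponding objects. By Theorem C(2), $\xi\partial_\xi S_\xi=\Theta_\xi\asymp\varrho$, locally uniformly in $\xi>0$. Hence
$$S_\eta-S_\zeta\asymp\varrho\qquad\text{for fixed }\eta>\zeta>0. \tag{5.1}$$

**Proof of Theorem B.** By comparison, both solutions stay between $0$ and $S_\eta$, so they are global.

Let $W^+$ and $W^-$ be the solutions with data $\max(W^0,\tilde W^0)$ and $\min(W^0,\tilde W^0)$. Then $|W-\tilde W|\le W^+-W^-$. Since $p,q\ge1$ and $0\le W^-\le W^+\le S_\eta$, the pair $W^+-W^-$ is a subsolution of the parabolic linearization at $S_\eta$. By Lemma 6, if $|W^0-\tilde W^0|\le h\varrho$, then
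$$|W(t)-\tilde W(t)|\le C\varrho\,P_t^\eta h. \tag{5.2}$$
Part 2 follows from Lemma 8.

For part 1, put $\theta=\sigma-\gamma_1$ and $\theta'=\sigma'-\gamma_1$, so that $0\le\theta\le\theta'<d$. Apply (5.2) with $h=C\|W^0-\tilde W^0\|_{\sigma'}h_{\theta'}$. Then use Lemma 9 and the inequality
$$\min\{h_{\theta'}(x),h_{\theta'}(\sqrt t)\}\le(1+t)^{-(\theta'-\theta)/2}h_\theta(x).$$

In part 3 we have $W\ge\tilde W\ge S_\zeta$. So $W-\tilde W$ is a supersolution of the parabolic linearization at $S_\zeta$, and $W-\tilde W\ge c\varrho\,P_t^\zeta h$. Lemma 8 gives both lower bounds. ∎

**Proof of the Corollary.** By (5.1), $W^0\le S_2$ outside some ball. By Theorem C, $S_\eta$ increases pointwise to $S_*$ as $\eta\to\infty$, where $S_*(0)=\infty$. Since the closed ball is compact, $W^0\le S_\eta$ everywhere for large $\eta$.

Apply Theorem B(2) with $\tilde W=S$ and
$$h(r)=\sup_{|x|\ge r}\ \max_i\ |(W^0-S)_i(x)|/\varrho_i(x).$$
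This profile tends to $0$, and hence so does $\bar h$. The explicit rates follow by taking $h=Ch_{\sigma-\gamma_1}$ and using (4.6). By Theorem B(3), they are attained for $W^0=S+\varepsilon h_{\sigma-\gamma_1}\varrho$ with $\varepsilon>0$ small. ∎

**Proof of Theorem A(1) when (JL) holds.**

*Case $\gamma_1\le\sigma<\gamma_2+2$.* If $\|W^0-S\|_\sigma$ is small, then $W^0\le S_2$ by (5.1). Theorem B(1) with $\sigma'=\sigma$ gives stability.

*Case $\sigma<\gamma_1$.* Let $0\le\chi_R\le1$ be a compactly supported continuous cutoff equal to $1$ on $B_R$. Put $W^0=\chi_RS+(1-\chi_R)S_2$. By (5.1), $\|W^0-S\|_\sigma\to0$ as $R\to\infty$. But $W^0-S_2$ has compact support, so $W(0,t)\to S_2(0)\ne S(0)$ by Theorem B(2). Thus $S$ is unstable.

*Case $\sigma\ge\gamma_2+2$.* Put $\theta=\sigma-\gamma_1\ge d$ and $W^0=S+\varepsilon h_\theta\Theta$. Then $\|W^0-S\|_\sigma\le C\varepsilon$, and the solution is global for small $\varepsilon$. By convexity and Lemma 6, $W(t)-S\ge\varepsilon\Theta P_th_\theta$. Lemma 9 gives $\sup_t\|W(t)-S\|_\sigma=\infty$. Thus $S$ is unstable. ∎

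## 6. The nonlinear flow below the curve

Assume (H), and suppose (JL) fails. We prove Theorem A(2). This also completes Theorem A(1), because arbitrarily small compactly supported perturbations then cause blow-up.

Let $A,B$ be the coefficients of the linearization at $S$, and take $R>R_0$, with $R_0$ from Lemma 5. We use the standard principal eigenpair of a fully coupled cooperative system, given by the Krein–Rutman theorem (see [Sw]). There are $\lambda\in\mathbb R$ and radial $\phi,\psi\in C^2(\overline{B_R})$, positive in $B_R$ and zero on $\partial B_R$, such that
$$\Delta\phi+A\psi=\lambda\phi,\qquad\Delta\psi+B\phi=\lambda\psi .$$
Hopf's lemma gives $\phi\asymp\psi$. If $\lambda\le0$, this pair would be a positive supersolution on $\overline{B_{R_0}}$. Hence $\lambda>0$.

If $W^0\ne S$ lies on one side of $S$, then both components of $W(t)-S$ have a strict sign for $t>0$. Indeed, Duhamel's formula gives this first for a component that differs initially, and then for the other through the coupling. Fix $t_0>0$ in the interval of existence.

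**Blow-up.** Let $W^0\ge S$, and suppose $W$ is global. By convexity, $W-S$ is a supersolution of the linearized flow. Comparison in $B_R$ gives, for some $\varepsilon>0$,
$$W(t)-S\ge\varepsilon e^{\lambda(t-t_0)}(\phi,\psi)\qquad(t\ge t_0).$$
So both components of $W$ tend to infinity uniformly on a ball $B'$ with $\overline{B'}\subset B_R\setminus\{0\}$.

We conclude by Kaplan's method [Ka]. Let $(\lambda_1,e_1)$ be the first Dirichlet eigenpair of $-\Delta$ on $B'$, with $\int e_1=1$. For $T>0$ and $0\le\tau\le1$, put
$$y_i(\tau)=e^{\lambda_1\tau}\int_{B'}W_i(x,T+\tau)\,e_1(x)\,dx .$$
Green's formula and Jensen's inequality give $y_1'\ge cy_2^p$ and $y_2'\ge cy_1^q$, with $c>0$ independent of $T$. The corresponding system of equalities has a solution
$$\Big(K_1(1-\tau)^{-\frac{p+1}{pq-1}},\ K_2(1-\tau)^{-\frac{q+1}{pq-1}}\Big),\qquad K_1,K_2>0 .$$
For large $T$ we have $y_i(0)>K_i$ for $i=1,2$. By comparison, $y_i(\tau)\to\infty$ as $\tau\to1$, a contradiction.

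**Decay.** Let $0\le W^0\le S$. Extend $\phi,\psi$ by zero, and put $\overline W=S-\varepsilon(\phi,\psi)$. For small $\varepsilon>0$ we have $\overline W>0$ and $W(t_0)\le\overline W$. In $B_R$, Taylor's formula and $\phi\asymp\psi$ give
$$-\Delta(u-\varepsilon\phi)-|x|^k(v-\varepsilon\psi)^p\ge\varepsilon\lambda\phi-C\varepsilon^2\psi^2\ge0,$$
and likewise for the second equation. The jump of the normal derivative on $\partial B_R$ contributes a nonnegative measure to $-\Delta\overline W$. Thus $\overline W$ is a stationary supersolution in the sense of distributions.

The solution starting from $\overline W$ therefore stays below $\overline W$, since its Picard iterates do. By order preservation it is nonincreasing in time. By parabolic estimates it converges locally uniformly to a radial stationary solution $\hat S$ with $0\le\hat S\le\overline W$. The convergence is uniform, because $S$ tends to $0$ at infinity.

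Suppose $\hat S\ne0$. By the equations and the strong maximum principle, both components are positive, so $\hat S$ is a steady state. The components of $S-\hat S$ are nonnegative, superharmonic and positive at the origin. Hence they are positive everywhere. By convexity, $S-\hat S$ is a supersolution of the linearization at $\hat S$. This contradicts Lemma 5 applied to $\hat S$.

Therefore $\hat S=0$, and $W(t)\to0$ uniformly by comparison. ∎
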